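\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\vTwo}{\nu_2}
\newcommand{\la}{\mathtt a}
\newcommand{\lb}{\mathtt b}
\newcommand{\lc}{\mathtt c}
\newcommand{\ld}{\mathtt d}
\newcommand{\lee}{\mathtt e}

\title{An infinite five-step $\Z^3$-walk with no collinear triple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Five step vectors suffice for an infinite walk in $\Z^3$ that meets every line
at most twice. Cambie and Kalviainen used sixteen in their solution of
Erd\H{o}s Problem~193, and the best count in any dimension was six, due to
Cambie, Kalviainen and Shallit. The construction also answers their question
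about unit-step walks in $\N^5$. Three steps never suffice, so the minimum is
four or five.
\end{abstract}

\begin{theorem}
There is an infinite sequence $P_0,P_1,\ldots$ of distinct points of $\Z^3$,
no three on a line, for which $P_{j+1}-P_j$ takes only five values. Replacing
these five vectors by the standard basis vectors gives an infinite unit-step
walk in $\N^5$ with no three collinear points.
\end{theorem}

\begin{proof}
We encode a planar walk by a word on five letters, read the word as a walk in
$\Z^5$, and project to $\Z^3$. The vertices will fall into $132$ types. A
$2$-adic identity excludes every collinear triple in which a type is repeated.
Triples of three different types are excluded by a finite condition on $132$
points in the plane. Throughout, $\vTwo$ is the $2$-adic valuation on the
nonzero rationals.

\medskip
We begin with the planar walk. Let $(\varepsilon_n)$ be the Rudin--Shapiro
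sequence, given by $\varepsilon_0=1$, $\varepsilon_{2n}=\varepsilon_n$ and
$\varepsilon_{2n+1}=(-1)^n\varepsilon_n$. Set
\[
 u_n=\begin{cases}\varepsilon_n&\text{for even }n,\\
 i\varepsilon_n&\text{for odd }n,\end{cases}
 \qquad z_n=\sum_{0\leq r<n}u_r\in\Z[i].
\]
Then $u_{2n}+u_{2n+1}=(1+i)\overline{u_n}$, and so
$z_{2n+\delta}=(1+i)\overline{z_n}+\delta\varepsilon_n$ for
$\delta\in\{0,1\}$. We show by induction on $\vTwo(n-m)$ that
\begin{equation}\label{eq:planar}
 \vTwo\bigl(|z_n-z_m|^2\bigr)=\vTwo(n-m)
 \qquad\text{if $m<n$ and $\varepsilon_m=\varepsilon_n$.}
\end{equation}
Every unit is $1$ modulo the Gaussian prime $1+i$. Hence $z_n-z_m$ is prime to
$1+i$ whenever $n-m$ is odd, which settles that case. Otherwise write
$m=2m'+\delta$ and $n=2n'+\delta$, so that
\[
 z_n-z_m=(1+i)\,\overline{(z_{n'}-z_{m'})}
 +\delta(\varepsilon_{n'}-\varepsilon_{m'}).
\]
If $n'-m'$ is odd, then $1+i$ divides the first term exactly once and the
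second term is $0$ or $\pm2$, so both sides of \eqref{eq:planar} equal $1$. If
$n'-m'$ is even, then $\varepsilon_m=\varepsilon_n$ forces
$\varepsilon_{m'}=\varepsilon_{n'}$. The second term vanishes and the
induction hypothesis applies.

\medskip
Next we build the word. Identify the letters $\la,\lb,\lc,\ld,\lee$ with the
standard basis of $\Z^5$, and let $\psi(F)$ be the sum of the letters of a word
$F$. To each unit $u$ attach a word $F_u$ (the spaces are only for legibility)
and a vector $B_u$:
\[
\begin{array}{l@{\qquad}l}
F_{1}=\texttt{aebae caead aeaca eabac abada eadac adaba},
 &B_{1}=\psi(F_1)+\lee=(17,4,4,4,7),\\
F_{-1}=\texttt{babdb cbdbe bdbab ebdbe bceba eb},
 &B_{-1}=\psi(F_{-1})+\lee=(3,13,2,4,6),\\
F_{i}=\texttt{cadce cbcec deade cdbce cdcac ecacb cdac},
 &B_{i}=\psi(F_i)=(5,3,14,6,6),\\
F_{-i}=\texttt{dcbda dcdad edadb dcdbd edbda debae cd},
 &B_{-i}=\psi(F_{-i})=(5,5,4,14,4).
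\end{array}
\]
For even $n$, let $G_n=F_{u_n}$. For odd $n$, obtain $G_n$ from $F_{u_n}$ by
inserting an $\lee$ after the first letter if $u_{n-1}=-1$, and an $\lee$
before the last letter if $u_{n+1}=1$. Let $V_0,V_1,\ldots$ be the walk in
$\Z^5$ that starts at $V_0=\lee$ and whose steps are the letters of
$G_0G_1G_2\cdots$. Its vertices are distinct, since their coordinate sums are.

Put $C_n=\sum_{r<n}B_{u_r}$. By induction on $n$, the word $G_n$ is traversed
as follows. If $u_n=1$, it leads from $C_n+\lee$ to $C_{n+1}$. If $u_n=-1$, it
leads from $C_n$ to $C_{n+1}-\lee$. If $u_n=\pm i$, let $f\in\{\lc,\ld\}$ be
the letter with which $F_{u_n}$ begins and ends. The walk reaches $C_n+f$,
directly if $u_{n-1}=1$ and by way of $C_n+f-\lee$ otherwise. It then follows
$F_{u_n}$ to $C_{n+1}-f$. From there it steps to $C_{n+1}$ if $u_{n+1}=-1$,
and goes by way of $C_{n+1}-f+\lee$ to $C_{n+1}+\lee$ otherwise.

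Consequently every vertex has the form $C_n+\tau$ with $\tau\in T_{u_n}$,
where
\begin{align*}
 T_1&=\{\lee+\psi(F):F\text{ is a prefix of }F_1\},\qquad
 T_{-1}=\{\psi(F):F\text{ is a prefix of }F_{-1}\},\\
 T_u&=\{\psi(F):F\text{ is a nonempty proper prefix of }F_u\}
 \cup\{f-\lee,\ B_u-f+\lee\}\qquad(u=\pm i).
\end{align*}
In the first line the empty word and the whole word count as prefixes. Call
$(u_n,\tau)$ the \emph{type} of the vertex. There are $36+28+35+33=132$ types.

\medskip
Define additive maps $x,y,h\colon\Z^5\to\Z$ and $w\colon\Z^5\to\Z[i]$ by the
first five columns below. The last two columns are computed from them.
\begin{equation}\label{eq:forms}
\begin{array}{c|ccccc|cc}
 &\la&\lb&\lc&\ld&\lee&B_u\ (u=\pm1)&B_u\ (u=\pm i)\\ \hline
 x&17&23&-6&-18&-19&152&-152\\
 y&3&4&-18&-16&30&141&-141\\
 h&1&2&2&2&0&41&51\\
 w&-8+5i&-11+7i&5-i&10-5i&5-7i&-86+41i+(1-i)u&86-41i+(1-i)u
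\end{array}
\end{equation}
The \emph{position} and the \emph{class} of a vector $V=(v_1,\ldots,v_5)$ are
\[
 p(V)=\bigl(x(V),y(V)\bigr),\qquad
 \kappa(V)=(v_1,\ v_2+v_5,\ v_3,\ v_4)\bmod2.
\]
Modulo $2$, the forms $y$, $x$, $\Re w$, $\Im w$ are $v_1$, $v_1+v_2+v_5$,
$v_2+v_3+v_5$, $v_1+\cdots+v_5$. Therefore
\begin{equation}\label{eq:parity}
 p(V)\in2\Z^2\ \text{ and }\ w(V)\in2\Z[i]
 \quad\Longrightarrow\quad\kappa(V)=0.
\end{equation}

Two distinct vertices of one type differ by $U=C_n-C_m$, where $m\neq n$ and
$u_m=u_n$. In particular $n-m$ is even and $\varepsilon_m=\varepsilon_n$. By
\eqref{eq:forms} we have $p(U)=0$, $h(U)=46(n-m)$ and $w(U)=(1-i)(z_n-z_m)$.
Thus \eqref{eq:planar} gives
\begin{equation}\label{eq:same}
 p(U)=0,\qquad h(U)\neq0,\qquad
 \vTwo\bigl(|w(U)|^2\bigr)=\vTwo\bigl(h(U)\bigr).
\end{equation}

All four vectors $B_u$ have class $(1,1,0,0)$. Together with \eqref{eq:forms},
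this shows that $p(C_n)$ and $\kappa(C_n)$ depend only on the parity of $n$.
So the position and class of a vertex depend only on its type.
Table~\ref{tab:classes} lists them. The $132$ positions are distinct and lie
in the box $[-21,171]\times[-33,175]$. The four words were chosen so that the
following holds.
\begin{quote}
$(*)$\quad If $X$ and $Y$ are different positions in the same row of
Table~\ref{tab:classes}, then no position in the table equals
$X+\lambda(Y-X)$ for a rational $\lambda$ with $\vTwo(\lambda)<0$.
\end{quote}
This is a finite statement about the table. Its verification is described
after the proof.

\begin{table}[t]
\centering\small
\begin{tabular}{r|p{.9\textwidth}}
0&$(0,0)$ $(0,100)$ $(74,24)$ $(108,48)$ $(112,134)$ $(146,40)$ $(150,74)$\\
1&$(-21,63)$ $(17,97)$ $(25,99)$ $(63,11)$ $(95,131)$ $(125,51)$ $(167,77)$ $(171,111)$\\
2&$(-19,30)$ $(19,70)$ $(23,4)$ $(87,52)$ $(127,70)$ $(135,138)$\\
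3&$(-2,33)$ $(2,67)$ $(40,7)$ $(48,103)$ $(70,49)$ $(148,107)$ $(152,141)$\\
4&$(-6,82)$ $(6,18)$ $(36,8)$ $(68,6)$ $(86,172)$ $(88,86)$ $(148,24)$ $(150,98)$ $(152,58)$\\
5&$(-11,15)$ $(11,85)$ $(23,115)$ $(67,-31)$ $(71,3)$ $(103,175)$ $(133,95)$ $(165,93)$\\
6&$(-13,48)$ $(9,118)$ $(23,-20)$ $(55,-22)$ $(69,116)$ $(105,142)$ $(125,20)$ $(129,54)$ $(163,126)$\\
7&$(-8,115)$ $(40,-17)$ $(42,85)$ $(86,119)$ $(88,139)$ $(90,-27)$ $(94,7)$ $(146,123)$\\
8&$(0,120)$ $(4,48)$ $(18,16)$ $(38,160)$ $(92,40)$ $(96,144)$ $(112,120)$ $(120,122)$ $(126,64)$\\
9&$(-1,81)$ $(13,49)$ $(17,123)$ $(43,115)$ $(45,-5)$ $(55,163)$ $(107,35)$ $(113,147)$ $(153,95)$\\
10&$(-15,78)$ $(-1,46)$ $(15,156)$ $(69,36)$ $(131,90)$ $(139,92)$\\
11&$(-10,45)$ $(-2,153)$ $(68,-1)$ $(88,65)$ $(134,125)$\\
12&$(6,138)$ $(10,66)$ $(18,-8)$ $(24,34)$ $(50,-10)$ $(66,148)$ $(102,162)$ $(106,102)$ $(114,104)$ $(116,-2)$ $(120,32)$ $(132,82)$\\
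13&$(-11,135)$ $(-7,63)$ $(3,-3)$ $(7,31)$ $(49,133)$ $(49,145)$ $(85,-15)$ $(85,159)$ $(99,-5)$ $(151,111)$\\
14&$(-21,60)$ $(-9,102)$ $(41,-4)$ $(43,4)$ $(73,-6)$ $(89,152)$ $(137,108)$ $(139,2)$ $(143,36)$ $(145,110)$\\
15&$(-4,63)$ $(8,105)$ $(22,-33)$ $(26,1)$ $(62,-19)$ $(68,103)$ $(76,-9)$ $(106,155)$ $(128,107)$
\end{tabular}
\caption{The positions of the $132$ types. Row $k_1+2k_2+4k_3+8k_4$ holds the
class $(k_1,k_2,k_3,k_4)$.}
\label{tab:classes}
\end{table}

\medskip
We now project. Let $K=2^{16}$ and put
\[
 W=x+iy+Kw,\qquad H=x+256y+K^2h,\qquad
 \Phi=(\Re W,\Im W,H)\colon\Z^5\to\Z^3,\qquad P_j=\Phi(V_j).
\]
Every step of $(P_j)$ is one of $\Phi(\la),\ldots,\Phi(\lee)$.

Let $U$ be the difference of two distinct vertices. If their types agree, then
$W(U)=Kw(U)$ and $H(U)=K^2h(U)\neq0$ by \eqref{eq:same}, and
\begin{equation}\label{eq:slope-same}
 \vTwo\bigl(|W(U)/H(U)|^2\bigr)=-32-\vTwo\bigl(h(U)\bigr)\leq-32.
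\end{equation}
If their types differ, then $p(U)\neq0$, $|x(U)|\leq192$ and $|y(U)|\leq208$.
Hence $W(U)\neq0$ and
\begin{equation}\label{eq:small}
 0<|x(U)+256y(U)|<K.
\end{equation}
It follows that $H(U)\neq0$ and $\vTwo(H(U))\leq15$, so
\begin{equation}\label{eq:slope-different}
 \vTwo\bigl(|W(U)/H(U)|^2\bigr)\geq-30.
\end{equation}
In both cases $H(U)\neq0$, so the points $P_j$ are distinct.

Suppose that three vertices $V,V',V''$ have collinear images. The complex
slope $W/H$ is then the same on all three differences. By
\eqref{eq:slope-same} and \eqref{eq:slope-different}, the three types are all
equal or all different. We use the following fact in both cases: among the
three differences of three distinct integers, two have the same valuation and
the third has a larger one.

If the types are equal, \eqref{eq:slope-same} says that the three differences
of $h(V),h(V'),h(V'')$ have the same valuation, contrary to this fact.

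So assume the types are different. Name the vertices so that $U'=V'-V$ and
$U''=V''-V$ satisfy $\vTwo(H(U'))>\vTwo(H(U''))$. Then
$s\Phi(U')=r\Phi(U'')$ for some odd integer $s$ and nonzero even integer $r$.
The vector $R=sU'-rU''$ lies in the kernel of $\Phi$, which means that
\begin{equation}\label{eq:kernel}
 x(R)+iy(R)=-Kw(R),\qquad x(R)+256y(R)=-K^2h(R).
\end{equation}
By the first equation, $K$ divides
$\det(p(R),p(U''))=s\det(p(U'),p(U''))$. The last determinant is twice the
signed area of a triangle in our box, so its absolute value is at most
$192\cdot208<K$. As $s$ is odd, it vanishes. Thus
\[
 p(U')=\alpha D,\qquad p(U'')=\beta D,\qquad p(R)=(s\alpha-r\beta)D
\]
for a primitive vector $D=(d_1,d_2)$ and nonzero integers $\alpha,\beta$ of
absolute value at most $208$. By \eqref{eq:small}, $d_1+256d_2$ is nonzero and
has valuation at most $15$. The second equation of \eqref{eq:kernel} therefore
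gives
\begin{equation}\label{eq:ratio}
 s\alpha\equiv r\beta\pmod{2K}.
\end{equation}

This has two consequences. First, $p(R)\in2K\Z^2$, so the first equation of
\eqref{eq:kernel} gives $w(R)\in2\Z[i]$. By \eqref{eq:parity} we get
$\kappa(U')=\kappa(R)=0$. Hence $X=p(V)$ and $Y=p(V')$ lie in the same row of
Table~\ref{tab:classes}. Second, $\vTwo(s\alpha)\leq7$, so \eqref{eq:ratio}
forces $\vTwo(\alpha)=\vTwo(r\beta)>\vTwo(\beta)$. Now
\[
 p(V'')=X+\frac\beta\alpha\,(Y-X),\qquad\vTwo(\beta/\alpha)<0,
\]
which contradicts $(*)$. So no line contains three of the points $P_j$.

Finally, $V_j-V_0$ is a unit-step walk in $\N^5$. A collinear triple on it
would give a collinear triple among the $P_j$, because $\Phi$ is linear.
\end{proof}

\paragraph{Verification of $(*)$.}
Table~\ref{tab:classes} contains $502$ pairs $\{X,Y\}$ in a common row, and
the condition is symmetric in $X$ and $Y$. For each pair write $Y-X=gD$ with
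$D$ primitive. The lattice points forbidden by $(*)$ are the points $X+jD$
with $2^{\vTwo(g)}\nmid j$. One lists those inside the box and looks them up
in the table. We did this for all $502$ pairs, and none of the forbidden
points occurs. As an example, here are the ten pairs of row~$11$.
\[\small
\begin{array}{ll|l|l}
X&Y&Y-X&\text{forbidden points in the box}\\ \hline
(-10,45)&(-2,153)&4(2,27)&(-14,-9),\ (-12,18),\ (-8,72),\ (-6,99),\ (-4,126)\\
(-10,45)&(68,-1)&2(39,-23)&(29,22),\ (107,-24)\\
(-10,45)&(88,65)&2(49,10)&(39,55),\ (137,75)\\
(-10,45)&(134,125)&16(9,5)&(-10+9j,\,45+5j)\text{ for }-1\leq j\leq20,\ j\neq0,16\\
(-2,153)&(68,-1)&14(5,-11)&(-2+5j,\,153-11j)\text{ for odd }j,\ -1\leq j\leq15\\
(-2,153)&(88,65)&2(45,-44)&(43,109),\ (133,21)\\
(-2,153)&(134,125)&4(34,-7)&(32,146),\ (66,139),\ (100,132),\ (168,118)\\
(68,-1)&(88,65)&2(10,33)&(78,32),\ (98,98),\ (118,164)\\
(68,-1)&(134,125)&6(11,21)&(57,-22),\ (79,20),\ (101,62),\ (123,104),\ (145,146)\\
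(88,65)&(134,125)&2(23,30)&(19,-25),\ (65,35),\ (111,95),\ (157,155)
\end{array}
\]
For readers who prefer a machine, the following Python listing rebuilds the
table from the four words and states the same test.
{\small
\begin{verbatim}
from itertools import combinations
from math import gcd
L = dict(a=(17,3,1), b=(23,4,2), c=(-6,-18,4), d=(-18,-16,8), e=(-19,30,2))
def path(P, word):
    out = [P]
    for s in word:
        P = (P[0]+L[s][0], P[1]+L[s][1], P[2]^L[s][2])
        out.append(P)
    return out
T = (path((-19,30,2),  "aebaecaeadaeacaeabacabadaeadacadaba")
   + path((0,0,0),     "babdbcbdbebdbabebdbebcebaeb")
   + path((152,141,3), "cadcecbcecdeadecdbcecdcacecacbcdac")[1:-1]
   + path((152,141,3), "dcbdadcdadedadbdcdbdedbdadebaecd")[1:-1]
   + [(165,93,5), (-13,48,6), (153,95,9), (-1,46,10)])
S = {P[:2] for P in T}
assert len(S) == len(T) == 132
for (x,y,k), (X,Y,m) in combinations(T, 2):
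    if k == m:
        g = gcd(X-x, Y-y)
        for j in range(-208, 209):
            if j % (g & -g):
                assert (x + j*(X-x)//g, y + j*(Y-y)//g) not in S
\end{verbatim}
}

\paragraph{Earlier work and what remains.}
The problem goes back to Gerver and Ramsey~\cite{GR}, and Cambie and
Kalviainen~\cite{CK} solved it with sixteen steps. Cambie, Kalviainen and
Shallit~\cite{CKS} then found a unit-step walk in $\N^6$ with no collinear
triple and asked about $\N^5$ and $\N^4$. In their language, the word
$G_0G_1G_2\cdots$ avoids weak abelian squares over five letters. They also
record a five-letter morphism of Shallit as a candidate; our construction is
different, and we do not decide whether his works.

Every word of length eight on three letters has two adjacent nonempty blocks
with equal letter counts~\cite{Br}, so three steps never suffice, in any
dimension. We have not been able to decide whether four suffice. Our five steps
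are also long: the theorem reduces the number of steps in \cite{CK}, not their
size.

\paragraph{Attribution and AI disclosure.}
Identities of the form \eqref{eq:planar}, and their use on complex slopes, are
due to Cambie and Kalviainen~\cite{CK}; we apply them to the classical
Rudin--Shapiro sequence. Recording the state of the walk in an extra plane is
taken from \cite{CKS}, where four states sit at the corners of a square. New
here are the five-letter encoding, the parity condition $(*)$ that replaces
convexity, and the projection to $\Z^3$. This note was written by an AI system.
The four words were found, and $(*)$ was checked case by case, by direct
integer calculation; no program, including the listing above, was run.

\end{document}
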